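\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\dto}{\boldsymbol{\delta}^2_1}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\rest}{{\restriction}}

\title{A converse to the theorems of Becker and Jackson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that under $AD^+$ every strongly compact cardinal below $\Theta$ is a Suslin cardinal or the successor of one. A local form of this needs only $AD$. With Jackson's theorem, it determines exactly which cardinals of $L(\bR)$ are $\dto$-supercompact. We also settle Sargsyan's covering conjecture: it holds for regular cardinals, it fails for $\omega_\omega$, and we find all cardinals for which it fails. Finally, we show that in $L(\bR)$ no supercompactness measure on $\wp_\kappa(\lambda)$, for large $\lambda$, is an image of the cone measure.
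\end{abstract}

Which cardinals does determinacy make supercompact? Assume $AD+V=L(\bR)$. Becker (\cite{Becker}) proved that $\omega_2$ is $\dto$-supercompact. Becker and Jackson (\cite{BJ}) extended this to the projective ordinals, and Jackson (\cite{Square}) to every regular cardinal that is a Suslin cardinal or the successor of one. Sargsyan (\cite{Sargsyan}), following Neeman (\cite{Neeman}), derived Becker's theorem from the $\HOD$ analysis and proposed a covering conjecture as the inner model theoretic counterpart of Jackson's theorem. Recently Blue, Larson and Sargsyan (\cite{BLS}) found models of determinacy in which $\omega_2$ and the regular Suslin cardinals are supercompact to all ordinals.

These results leave out many regular cardinals, beginning with $\omega_{\omega\cdot2+1}$. In $L(\bR)$ every uncountable regular cardinal below $\Theta$ is measurable (Steel, \cite{Outline}), so one might expect supercompactness to extend to all of them as well.

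We show that Jackson's list is complete. A cardinal $\kappa\le\dto$ that is not on it is not even $\dto$-strongly compact (Corollary~\ref{classification}). In particular, an infinite cardinal $\rho<\dto$ is a Suslin cardinal if and only if $\rho^+$ is $\dto$-supercompact. This describes the Suslin cardinals of $L(\bR)$ in terms of measures, and may be compared with the description by cutpoints of $\HOD$ studied in \cite{JSS}. The obstruction we find is present in every model of $AD$ (Theorem~\ref{local}), and under $AD^+$ it applies to every strongly compact cardinal below $\Theta$ (Theorem~\ref{global}).

The same obstruction decides the covering conjecture. We show that iteration sets are honest in the sense of the theory of generic codes (\cite{KW}), which is a connection asked for in \cite{Sargsyan}. It follows that their cardinalities are Suslin cardinals, and this leads to the exact range of validity of the conjecture (Theorem~\ref{covering}). Lastly, we show that the measures constructed in \cite{Sargsyan} are not normal for large $\lambda<\Theta$, and that no other function on degrees can do better (Theorem~\ref{cone}). We do not decide whether a cardinal above $(\dto)^+$ can be $<\Theta$-strongly compact in $L(\bR)$.

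\section{Filters on $\wp_\kappa(\lambda)$}

Our base theory is $ZF+DC+AD$. We let $\wp_\kappa(\lambda)$ be the set of subsets of $\lambda$ of cardinality less than $\kappa$. All filters are proper. A filter is \emph{$\kappa$-complete} if it is closed under wellordered intersections of length less than $\kappa$. A filter on $\wp_\kappa(\lambda)$ is \emph{fine} if it contains $\{X:\alpha\in X\}$ for each $\alpha<\lambda$. An ultrafilter on $\wp_\kappa(\lambda)$ is \emph{normal} if every function with $F(X)\in X$ almost everywhere is constant almost everywhere.

An uncountable cardinal $\kappa\le\lambda$ is \emph{$\lambda$-strongly compact} if $\wp_\kappa(\lambda)$ carries a fine $\kappa$-complete ultrafilter. It is \emph{$\lambda$-supercompact} if the ultrafilter can be taken to be normal. It is \emph{strongly compact} if it is $\lambda$-strongly compact for all ordinals $\lambda\ge\kappa$.

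We write $S(\rho)$ for the class of $\rho$-Suslin sets, and we count $\omega$ as a Suslin cardinal. The following facts can be found in \cite{Handbook}; for $AD^+$ see \cite{Larson}.
\begin{enumerate}
\item[(S1)] (Kechris) If $\rho$ is a Suslin cardinal then $S(\rho)$ is closed under continuous preimages, countable unions and intersections, and $\exists^\bR$, but not under complements. Hence it has a universal set.
\item[(S2)] (Kunen, Martin) A wellfounded relation in $S(\rho)$ has rank less than $\rho^+$.
\item[(S3)] (Steel, Woodin) The Suslin cardinals are closed below their supremum. Under $AD^+$ they are closed below $\Theta$.
\end{enumerate}

For the rest of this section, fix consecutive Suslin cardinals $\rho<\delta$. Thus a set that is $\eta$-Suslin for some $\eta<\delta$ is $\rho$-Suslin. Let $U\subseteq\bR^3$ be a set in $S(\rho)$ that is universal for the binary relations in $S(\rho)$, and put
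\[
W=\{z: U_z\text{ is wellfounded}\}.
\]
For $z\in W$ let $|z|$ be the rank of $U_z$, and let $\theta=\sup\{|z|+1:z\in W\}$. By (S2), $\theta\le\rho^+$. Since a top element can be added to any wellfounded relation in $S(\rho)$, $\theta$ is a limit ordinal.

\begin{lemma}\label{bounded}
$W$ is $\delta$-Suslin. If $Z\subseteq W$ is $\eta$-Suslin for some $\eta<\delta$ then $\{|z|:z\in Z\}$ is bounded in $\theta$.
\end{lemma}

\begin{proof}
We have $z\notin W$ if and only if $\exists u\,\forall n\,U(z,(u)_{n+1},(u)_n)$. So $\bR\setminus W\in S(\rho)$. Take $C\in S(\delta)\setminus S(\rho)$. Then $C$ is not Wadge reducible to $\bR\setminus W$, so by Wadge's lemma $W$ is Wadge reducible to $C$. Hence $W\in S(\delta)$.

If $Z$ is as in the statement then $Z\in S(\rho)$. Define
\[
(z,u)\prec(z',u')\iff z=z'\ \wedge\ z\in Z\ \wedge\ U(z,u,u').
\]
This relation is wellfounded and belongs to $S(\rho)$, so its rank is less than $\theta$. Its rank is at least $|z|$ for every $z\in Z$.
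\end{proof}

\begin{proposition}\label{nofilter}
No fine filter on $\wp_\delta(\delta)$ is closed under intersections of length $\rho^+$.
\end{proposition}

\begin{proof}
Let $T$ be a tree on $\omega\times\delta$ with $p[T]=W$. For $X\in\wp_\delta(\delta)$ let $T\rest X$ consist of the nodes of $T$ whose ordinal coordinates lie in $X$. For $\xi<\theta$ set
\[
E_\xi=\{X\in\wp_\delta(\delta):\text{ there is }z\in p[T\rest X]\text{ with }|z|\ge\xi\}.
\]
For each $X$, the set $p[T\rest X]$ is an $|X|$-Suslin subset of $W$. By Lemma~\ref{bounded}, $X\notin E_\xi$ for some $\xi<\theta$. Therefore $\bigcap_{\xi<\theta}E_\xi=\emptyset$.

Suppose that $\mathcal F$ is a fine filter closed under intersections of length $\rho^+$. Given $\xi<\theta$, take $z\in W$ with $|z|\ge\xi$ and $f$ with $(z,f)\in[T]$. As $\mathcal F$ is fine and countably complete, $\{X:\rng(f)\subseteq X\}\in\mathcal F$. This set is contained in $E_\xi$. So every $E_\xi$ belongs to $\mathcal F$, and since $\theta\le\rho^+$ we get $\emptyset\in\mathcal F$, a contradiction.
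\end{proof}

\section{Strongly compact cardinals are Suslin cardinals or their successors}

\begin{theorem}\label{local}
Assume $AD$. Suppose $\kappa$ is an uncountable cardinal, the interval $[\kappa,\lambda]$ contains a Suslin cardinal, and $\wp_\kappa(\lambda)$ carries a fine $\kappa$-complete filter. Then $\kappa$ is regular, and it is a Suslin cardinal or the successor of one.
\end{theorem}

\begin{proof}
Let $\mathcal F$ be the filter. If $\kappa$ were singular then $\mathcal F$ would be closed under intersections of length $\kappa$, and so would contain the empty set $\{X\in\wp_\kappa(\lambda):\kappa\subseteq X\}$. Thus $\kappa$ is regular.

Suppose $\kappa$ is not a Suslin cardinal. By (S3) there are consecutive Suslin cardinals $\rho<\delta$ with $\rho<\kappa<\delta\le\lambda$. The image of $\mathcal F$ under $X\mapsto X\cap\delta$ is a fine $\kappa$-complete filter on $\wp_\delta(\delta)$. Proposition~\ref{nofilter} now gives $\kappa\le\rho^+$, and so $\kappa=\rho^+$.
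\end{proof}

For example, Jackson showed that $\omega_{\omega\cdot2+1}$ and $\omega_{\omega^\omega+1}$ are measurable (see \cite{Handbook}). They lie between the consecutive Suslin cardinals $\omega_{\omega+1}$ and $\omega_{\omega^{\omega^\omega}}$. Hence $AD$ implies that neither of them is $\omega_{\omega^{\omega^\omega}}$-strongly compact.

We next recall what is known under $AD+V=L(\bR)$.
\begin{enumerate}
\item[(S4)] (See \cite{Scales} and \cite{Handbook}.) The largest Suslin cardinal is $\dto$, and it is a regular limit of Suslin cardinals. The successor of a Suslin cardinal is regular. If $\rho<\delta$ are consecutive Suslin cardinals, then $\delta=\rho^+$ when $\cf(\rho)=\omega$, and $\cf(\delta)=\omega$ when $\cf(\rho)>\omega$.
\item[(S5)] (Jackson, \cite{Square}) If an uncountable regular $\kappa\le\dto$ is a Suslin cardinal or the successor of one, then $\kappa$ is $\dto$-supercompact.
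\end{enumerate}

\begin{corollary}\label{classification}
Assume $AD+V=L(\bR)$. For an uncountable cardinal $\kappa\le\dto$ the following are equivalent.
\begin{enumerate}
\item $\kappa$ is $\dto$-supercompact.
\item $\kappa$ is $\dto$-strongly compact.
\item $\wp_\kappa(\dto)$ carries a fine $\kappa$-complete filter.
\item $\kappa$ is regular, and it is a Suslin cardinal or the successor of one.
\end{enumerate}
Moreover, an infinite cardinal $\rho<\dto$ is a Suslin cardinal if and only if $\rho^+$ is $\dto$-supercompact.
\end{corollary}

\begin{proof}
Clause 1 implies clause 2, which implies clause 3. Theorem~\ref{local} leads from clause 3 to clause 4, and (S5) from clause 4 to clause 1.

If $\rho$ is a Suslin cardinal then $\rho^+$ satisfies clause 4 by (S4). Conversely, suppose $\rho^+$ satisfies clause 4. We need only consider the case that $\rho^+$ is itself a Suslin cardinal. By (S3) there is a largest Suslin cardinal $\rho'<\rho^+$. Since $\rho^+$ is regular, (S4) gives $\rho^+=(\rho')^+$, so $\rho=\rho'$.
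\end{proof}

In particular, below $\sup_n\boldsymbol{\delta}^1_n$ the $\dto$-supercompact cardinals are exactly the projective ordinals.

For full strong compactness, the Suslin cardinal in the hypothesis of Theorem~\ref{local} can be produced rather than assumed. We use the following lemma, which is not new. Its proof is Woodin's argument from \cite{MW}; see \cite{IT} and \cite{TW} for related uses. We give it in the form we need.

\begin{lemma}\label{MWlemma}
If there is a strongly compact cardinal below $\Theta$, then the complement of every Suslin set is Suslin.
\end{lemma}

\begin{proof}
Let $\kappa<\Theta$ be strongly compact, and let $T$ be a tree on $\omega\times\rho$ with $\rho<\Theta$. Let $M$ be the set of countably complete ultrafilters on the sets $\rho^n$, for $n<\omega$. By Kunen's theorem they are all ordinal definable, so we may identify $M$ with an ordinal.

There is a fine countably complete ultrafilter $\mu$ on $\wp_{\omega_1}(M)$. To get one, let $\mu_0$ be such an ultrafilter on $\wp_\kappa(M)$ and $\mu_1$ such an ultrafilter on $\wp_{\omega_1}(\kappa)$. The latter is obtained from the cone measure and a surjection of $\bR$ onto $\kappa$. Let $e_X$ be the increasing enumeration of $X$. Put $B\in\mu$ if for $\mu_0$-almost all $X$, for $\mu_1$-almost all $s$, we have $e_X[s\cap\mathrm{dom}(e_X)]\in B$.

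If $\nu'\in M$ projects to $\nu\in M$, let $j_{\nu,\nu'}$ be the natural map between the corresponding ultrapowers of the ordinals. Fix an ordinal $\Omega$ above all $j_\nu(\rho^+)$. For countable $\sigma\subseteq M$ and a real $x$, let $\sigma_x$ be the set of $\nu\in\sigma$ such that $T_{x\rest n}\in\nu$ for some $n$. Let $C_\sigma$ be the set of $x$ for which there is $r:\sigma_x\to\Omega$ such that
\[
r(\nu')<j_{\nu,\nu'}(r(\nu))\quad\text{whenever $\nu$ is a proper projection of $\nu'$}.
\]
Enumerating $\sigma$, we see that $C_\sigma$ is Suslin. If $x\notin p[T]$ then $x\in C_\sigma$, as we can let $r(\nu)$ be the ordinal represented by the rank function of $T_x$. So it is enough to find $\sigma$ with $C_\sigma\cap p[T]=\emptyset$. Suppose there is none.

Consider the following game $G_\sigma$. In round $n$, player II plays an ultrafilter $\nu_n\in\sigma$ on $\rho^n$ that projects to her earlier moves and contains $T_{x\rest n}$. Player I answers with $x(n)$, $\alpha_n<\rho$ and $\beta_n<\Omega$ such that
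\[
(x\rest(n+1),(\alpha_0,\dots,\alpha_n))\in T
\quad\text{and, if $n>0$,}\quad
\beta_n<j_{\nu_{n-1},\nu_n}(\beta_{n-1}).
\]
A player who cannot move loses, and I wins the infinite runs. Any member of $C_\sigma\cap p[T]$ gives I a winning strategy. The game is closed for I and his moves are wellordered, so he has a canonical winning strategy $F_\sigma$.

We build a sequence $(\nu_n:n<\omega)$ that is a legal play against $F_\sigma$ for $\mu$-almost all $\sigma$. Let $\nu_0$ be trivial. Given $\nu_0,\dots,\nu_n$, let $x^\sigma(i),\alpha^\sigma_i,\beta^\sigma_i$, for $i\le n$, be the answers of $F_\sigma$. Let $x(n)$ be the value that $x^\sigma(n)$ takes almost everywhere, and let $\nu_{n+1}$ be the image of $\mu$ under $\sigma\mapsto(\alpha^\sigma_0,\dots,\alpha^\sigma_n)$. It projects to $\nu_n$ and contains $T_{x\rest(n+1)}$. By fineness it belongs to almost every $\sigma$.

Fix one $\sigma$ for which the whole play is legal, and let $h_n$ represent $\beta_n^\sigma$ modulo $\nu_n$. Then $h_{n+1}(t)<h_n(t\rest n)$ for $\nu_{n+1}$-almost all $t$. Hence for $\mu$-almost all $\sigma'$, the ordinals $h_n(\alpha_0^{\sigma'},\dots,\alpha_{n-1}^{\sigma'})$ form an infinite descending sequence. This is a contradiction.
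\end{proof}

\begin{theorem}\label{global}
Assume $AD^+$. Every strongly compact cardinal below $\Theta$ is a Suslin cardinal or the successor of one.
\end{theorem}

\begin{proof}
Let $\kappa<\Theta$ be strongly compact. By Lemma~\ref{MWlemma} and (S1) there is no largest Suslin cardinal. By (S3) the Suslin cardinals are then cofinal in $\Theta$, so Theorem~\ref{local} applies to $\kappa$.
\end{proof}

\section{The covering conjecture}

In this section we assume $AD+V=L(\bR)$. We use the $\HOD$ analysis of \cite{SW}, in the notation of \cite{Sargsyan}. Thus for an $OD$ set $A\subseteq\bR$ and an $A$-iterable suitable premouse $\Q$ with Woodin cardinal $\delta^\Q$, the map $\pi_{(\Q,A),\infty}$ sends the hull $H^\Q_A$ into the direct limit. The part of $H^\Q_A$ below $\delta^\Q$ has height $\gamma^\Q_A$, and the direct limit of these ordinals is $\gamma_{A,\infty}$.

Let $\lambda\le\gamma_{A,\infty}$. Following \cite{Sargsyan}, call $X\subseteq\lambda$ an \emph{$A$-iteration set} if each $\alpha\in X$ lies in the range of $\pi_{(\Q,A),\infty}$ for some $A$-iterable $\Q$ with $\pi_{(\Q,A),\infty}[\gamma^\Q_A]\cap\lambda\subseteq X$. Say that \emph{covering holds at $\kappa$} if for all $\lambda<\Theta$ and all $OD$ sets $A$ with $\lambda\le\gamma_{A,\infty}$, every member of $\wp_\kappa(\lambda)$ is contained in an $A$-iteration set that belongs to $\wp_\kappa(\lambda)$. Sargsyan conjectured (\cite[Conjecture 3.1]{Sargsyan}) that covering holds at the Suslin cardinals and at their successors, and verified this at $\omega_1$ and $\omega_2$.

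We need the following standard parts of the $\HOD$ analysis (see \cite{SW} and \cite[Section 8]{Outline}).
\begin{enumerate}
\item[(H1)] If $\Q$ is $\emptyset$-iterable and $\nu^\Q$ is its least $<\delta^\Q$-strong cardinal, then $\nu^\Q<\gamma^\Q_\emptyset$ and $\pi_{(\Q,\emptyset),\infty}(\nu^\Q)=\dto$. An $A$-iterable $\Q$ is $\emptyset$-iterable, and $\pi_{(\Q,A),\infty}$ extends $\pi_{(\Q,\emptyset),\infty}$.
\item[(H2)] For each $OD$ set $A$, every ordinal below $\gamma_{A,\infty}$ is in the range of some $\pi_{(\Q,A),\infty}$. Countably many $A$-iterable premice have a common $A$-iterate, obtained by simultaneous comparison. The maps of the system commute.
\item[(H3)] A suitable $\Q$ is determined by $\Q|\delta^\Q$. It contains a $Coll(\omega,\delta^\Q)$-term $\tau^\Q_A$ that captures $A$. If $\R$ is an $A$-iterate of $\Q$, then $\pi_{(\Q,A),(\R,A)}:H^\Q_A\to H^\R_A$ is elementary and sends $\tau^\Q_A$ to $\tau^\R_A$.
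\end{enumerate}

Let $(\varphi_n:n<\omega)$ be a $\Sigma^2_1$-scale on a universal $\Sigma^2_1$ set $P$, with each $\varphi_n$ mapping onto $\dto$, and let $S$ be its tree. If $(w,f)\in[S]$ then $w\in P$ and $\varphi_0(w)\le f(0)$. Say that $X\subseteq\dto$ is \emph{honest at $\alpha$} if there is $(w,f)\in[S]$ with $f\in X^\omega$ and $\varphi_0(w)=f(0)=\alpha$. Say that $X$ is \emph{honest} if it is honest at each of its elements. This is the notion behind the generic codes of \cite{KW}, except that $X$ need not be countable.

The next lemma is a form of Steel's theorem that the reliable cardinals of $L(\bR)$ are Suslin cardinals (\cite{Scales}). We prove it from Lemma~\ref{bounded}.

\begin{lemma}\label{honestsize}
The cardinality of an infinite honest set is a Suslin cardinal.
\end{lemma}

\begin{proof}
Let $X$ be honest, and suppose $\eta=|X|$ is infinite but not a Suslin cardinal. By (S3) and (S4) there are consecutive Suslin cardinals $\rho<\delta$ with $\rho<\eta<\delta$. Let $W$ and $\theta$ be as in Section 1. Since $\theta\le\rho^+\le\eta$, we can let $(\alpha_\xi:\xi<\theta)$ list the first $\theta$ elements of $X$ in increasing order.

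Consider the game in which I, moving first, builds a branch $(w,f)$ of $S\rest X$ with $f(0)\in\{\alpha_\xi:\xi<\theta\}$, while II builds a real $z$. If I breaks these rules he loses. Otherwise II wins just in case
\[
z\in W\quad\text{and}\quad\varphi_0(w)\le\alpha_{|z|}.
\]
The moves are ordinals below $\dto$, and the payoff is a continuous preimage of a set of reals. Such games are determined in $L(\bR)$ (\cite{KKMW}; see \cite{Larson}).

Player I has no winning strategy. Indeed, if he begins with $f(0)=\alpha_\xi$ and follows the rules, then $\varphi_0(w)\le\alpha_\xi$, and II wins by playing any $z\in W$ with $|z|\ge\xi$.

So fix a winning strategy for II, and let $Z$ be the set of its responses to the legal plays of I. Then $Z\subseteq W$, and $Z$ is the projection of a tree on $\omega\times(\omega\times X)$, so it is $\eta$-Suslin. Given $\xi<\theta$, the honesty of $X$ lets I play a branch with $\varphi_0(w)=\alpha_\xi$. The response $z$ then satisfies $|z|\ge\xi$. This contradicts Lemma~\ref{bounded}.
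\end{proof}

\begin{lemma}\label{iterationhonest}
There is an $OD$ set $A\subseteq\bR$ such that, for $\lambda=\dto$, every $A$-iteration set is honest.
\end{lemma}

\begin{proof}
For $\emptyset$-iterable $\Q$ write $\pi_\Q=\pi_{(\Q,\emptyset),\infty}$ and $a(\Q)=\pi_\Q[\nu^\Q]$. Let $A$ be the set of reals that code a pair $(\Q|\delta^\Q,\beta)$ such that
\begin{enumerate}
\item $\Q$ is an $\emptyset$-iterable suitable premouse and $\beta<\nu^\Q$,
\item $a(\Q)$ is honest at $\pi_\Q(\beta)$.
\end{enumerate}
Then $A$ is $OD$. By (H1), $\dto<\gamma_{A,\infty}$, and every $A$-iteration set $X\subseteq\dto$ is a union of sets $a(\Q)$ with $\Q$ $A$-iterable. So it suffices to show that these sets are honest.

Fix an $A$-iterable $\Q$ and $\beta<\nu^\Q$, and let $\alpha=\pi_\Q(\beta)$. Take $w\in P$ with $\varphi_0(w)=\alpha$. By (H2) there is an $A$-iterate $\R$ of $\Q$ such that $\varphi_n(w)\in a(\R)$ for all $n$. Let $\beta'=\pi_{(\Q,A),(\R,A)}(\beta)$. Then $\pi_\R(\beta')=\alpha$ and $a(\R)$ is honest at $\alpha$. So every code of $(\R|\delta^\R,\beta')$ belongs to $A$, and hence
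\[
\R\vDash\text{``}Coll(\omega,\delta^\R)\text{ forces that the generic code of }(\R|\delta^\R,\beta')\text{ is in }\tau^\R_A\text{''}.
\]
By (H3), $\Q$ satisfies the same statement about $(\Q|\delta^\Q,\beta)$ and $\tau^\Q_A$. Thus some code of $(\Q|\delta^\Q,\beta)$ belongs to $A$. As $\Q|\delta^\Q$ determines $\Q$, this says that $a(\Q)$ is honest at $\alpha$.
\end{proof}

For the positive half of the conjecture we combine Jackson's theorem with reflection.

\begin{lemma}\label{choice}
Suppose $\rho$ is a Suslin cardinal, $\rho\le\lambda<\Theta$, and $(\mathcal A_\xi:\xi<\rho)$ is a sequence of nonempty subsets of $\wp_{\omega_1}(\lambda)$. Then some $Y\subseteq\lambda$ with $|Y|\le\rho$ includes a member of each $\mathcal A_\xi$ as a subset.
\end{lemma}

\begin{proof}
First suppose $\lambda<\dto$. By (S4) and (S5) there is a fine $\rho^+$-complete ultrafilter $\mu$ on $\wp_{\rho^+}(\dto)$. For each $\xi<\rho$, fineness and countable completeness give
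\[
\{X:\exists a\in\mathcal A_\xi\ (a\subseteq X)\}\in\mu.
\]
Take $X$ in the intersection of these sets, and let $Y=X\cap\lambda$.

Now suppose the lemma is false. Then it is false in some $L_\gamma(\bR)$ that satisfies a fixed large finite fragment of $ZF$. Since $L_{\dto}(\bR)$ is a $\Sigma_1$-elementary substructure of $L(\bR)$, with $\bR$ allowed as a parameter (see \cite{KoW}), there is such a $\gamma<\dto$. Let $\rho$, $\lambda$ and $(\mathcal A_\xi:\xi<\rho)$ be a counterexample in $L_\gamma(\bR)$. This model contains a surjection of $\bR$ onto $\lambda$, so by the coding lemma it contains every subset of $\lambda$. In particular it contains all trees on $\omega\times\rho$ and all functions from $\rho$ to $\lambda$. Therefore $\rho$ is really a Suslin cardinal and the counterexample is a real one. But $\lambda<\dto$, which contradicts the first paragraph.
\end{proof}

\begin{theorem}\label{covering}
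Assume $AD+V=L(\bR)$, and let $\kappa\le(\dto)^+$ be an uncountable cardinal. Covering holds at $\kappa$ if and only if $\kappa$ is the successor of a Suslin cardinal or a limit of Suslin cardinals.
\end{theorem}

\begin{proof}
The condition on $\kappa$ says that for every infinite cardinal $\eta<\kappa$ there is a Suslin cardinal in $[\eta,\kappa)$.

Suppose it holds. Fix $A$, $\lambda\le\gamma_{A,\infty}$ and $B\in\wp_\kappa(\lambda)$, and let $\rho$ be a Suslin cardinal with $|B|\le\rho<\kappa$. For $\alpha<\lambda$ put
\[
\mathcal A_\alpha=\{\pi_{(\Q,A),\infty}[\gamma^\Q_A]\cap\lambda:\Q\text{ is $A$-iterable and }\alpha\in\rng(\pi_{(\Q,A),\infty})\}.
\]
By (H2) this is a nonempty family of countable sets. If $\lambda<\rho$ then $\lambda$ itself is the required iteration set. Otherwise use Lemma~\ref{choice} and $DC$ to find sets $B=X_0\subseteq X_1\subseteq\cdots\subseteq\lambda$ of cardinality at most $\rho$ such that $X_{n+1}$ includes a member of $\mathcal A_\alpha$ for each $\alpha\in X_n$. Their union is an $A$-iteration set of cardinality at most $\rho$.

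Conversely, suppose covering holds at $\kappa$. By (S4) we may assume $\kappa<\dto$. Let $\eta<\kappa$ be an infinite cardinal, let $\lambda=\dto$, and let $A$ be as in Lemma~\ref{iterationhonest}. There is an $A$-iteration set $X$ with $\eta\subseteq X$ and $|X|<\kappa$. It is honest, so by Lemma~\ref{honestsize}, $|X|$ is a Suslin cardinal in $[\eta,\kappa)$.
\end{proof}

Theorem~\ref{covering}, (S3) and (S4) together give the following.

\begin{corollary}
Assume $AD+V=L(\bR)$, and let $\kappa>\omega$ be a Suslin cardinal or the successor of one. The covering conjecture fails at $\kappa$ if and only if $\kappa$ is the least Suslin cardinal above some Suslin cardinal of uncountable cofinality. In particular it holds whenever $\cf(\kappa)>\omega$, and its first failure is at $\omega_\omega$.
\end{corollary}

\section{Cone measures are eventually not normal}

Given a Turing invariant function $G:\bR\to\wp_\kappa(\lambda)$, let $\mu_G$ be the image of the cone measure under $G$. That is, $B\in\mu_G$ if $G(y)\in B$ for a Turing cone of $y$. The measures $\mu(A,\lambda)$ on $\wp_{\omega_2}(\lambda)$ defined in \cite{Sargsyan} have this form. It is shown there that they are fine and $\omega_2$-complete for all $\lambda<\Theta$, and that $\mu(\emptyset,\dto)$ is normal. We show that normality is eventually lost. The proof inserts a Solovay game into a familiar use of the recursion theorem (compare \cite[Section 4C]{Mos}).

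\begin{theorem}\label{cone}
Assume $AD+V=L(\bR)$, and let $\kappa<\Theta$ be an uncountable cardinal. For all sufficiently large $\lambda<\Theta$, no measure of the form $\mu_G$ on $\wp_\kappa(\lambda)$ is both fine and normal. In particular, $\mu(A,\lambda)$ is not normal for large $\lambda$.
\end{theorem}

\begin{proof}
By \cite{KKMW} there is $\kappa^*\in(\kappa,\Theta)$ on which the $\omega$-club filter is a normal measure. For each real $y$, this filter restricts to a normal measure of $\HOD_y$, so it concentrates on regular cardinals of $\HOD_y$. We can therefore let $g(y)<\kappa^*$ be the least $\alpha>\kappa$ that is regular in $\HOD_y$ and has cofinality $\omega$ in $V$. Write $y'\mathrel{E}y$ if $g(y')<g(y)$.

Let $\Gamma$ be the boldface class of sets inductive in $E$ and its complement (see \cite{Mos}). It is closed under $\wedge$, $\vee$ and real quantifiers, it is not selfdual, and it has the prewellordering property. It has a universal set $K\subseteq\bR^2$ that satisfies the recursion theorem: for every $R\subseteq\bR^2$ in $\Gamma$ there is $e$ such that $K_e=R_e$. We identify $\bR^2$ with $\bR$.

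Let $\psi$ be a $\Gamma$-norm mapping $K$ onto an ordinal $\lambda_0<\Theta$. Thus the relation
\[
a<^*b\iff a\in K\ \wedge\ (b\notin K\ \vee\ \psi(a)<\psi(b))
\]
belongs to $\Gamma$. As usual, $\psi$ is bounded below $\lambda_0$ on every $\boldsymbol{\Sigma}^1_1$ subset of $K$.

Now let $\max(\kappa^*,\lambda_0)\le\lambda<\Theta$, and suppose that $G:\bR\to\wp_\kappa(\lambda)$ is Turing invariant and that $\mu_G$ is fine and normal. By fineness, for each $\xi<\lambda$ the set
\[
D_\xi=\{z:\xi\in G(y)\text{ for all }y\ge_T z\}
\]
is nonempty. Consider the game in which I plays a real $a$, II plays reals $b$ and $z$, and II wins if either $a\notin K$, or else
\[
b\in K,\qquad\psi(a)\le\psi(b),\qquad z\in D_{\psi(b)}.
\]
The reals produced by a winning strategy for I would form a $\boldsymbol{\Sigma}^1_1$ subset of $K$. Player II could defeat it by playing some $b\in K$ of sufficiently large norm together with some $z\in D_{\psi(b)}$. So II has a winning strategy $\tau$. Write $b(a)$ and $z(a)$ for its responses to $a$.

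By the recursion theorem there is a real $e$ such that for all $y$,
\begin{equation}\label{fix}
(e,y)\in K\iff\forall y'\,\bigl(y'\mathrel{E}y\ \rightarrow\ b(e,y')<^*(e,y)\bigr).
\end{equation}
We claim that $(e,y)\in K$ for all $y$. If not, take a counterexample $y$ with $g(y)$ least. For $y'\mathrel{E}y$ we have $(e,y')\in K$, hence $b(e,y')\in K$, and hence $b(e,y')<^*(e,y)$. But then \eqref{fix} gives $(e,y)\in K$.

We may therefore set $\xi(y)=\psi(b(e,y))$. If $g(y')<g(y)$ then \eqref{fix} gives
\[
\xi(y')<\psi(e,y)\le\xi(y).
\]
So $\xi(y)$ determines $g(y)$, and there is $h:\lambda\to\lambda$ with $h(\xi(y))=g(y)$ for all $y$. Moreover, if $y$ computes $e$ and $\tau$ then it computes $z(e,y)\in D_{\xi(y)}$, and so $\xi(y)\in G(y)$.

Next, $\mu_G$-almost every $X$ has the following two properties:
\begin{enumerate}
\item $h(\alpha)\in X$ for every $\alpha\in X$,
\item $X\cap\alpha$ is cofinal in $\alpha$ for every $\alpha\in X$ of cofinality $\omega$.
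\end{enumerate}
Indeed, if one of them failed almost everywhere, then by normality the least counterexample $\alpha$ would be the same for almost all $X$. This is impossible for a fine countably complete ultrafilter.

Since $V=L(\bR)$, $G$ is ordinal definable from some real $x$. Take $y$ that computes $x$, $e$ and $\tau$ and is such that $G(y)$ has both properties. Then $g(y)=h(\xi(y))\in G(y)$, and so $G(y)\cap g(y)$ is cofinal in $g(y)$. This set belongs to $\HOD_y$ and has order type less than $\kappa$. But $g(y)>\kappa$ is regular in $\HOD_y$, a contradiction.
\end{proof}

Theorem~\ref{cone} limits a method, and does not say that the measures fail to exist. In $L(\bR)$ there is a supercompactness measure on $\wp_{\omega_1}(\lambda)$ for every $\lambda<\Theta$ (see \cite{Neeman}). For large $\lambda$ it is therefore not an image of the cone measure, although by Kunen's theorem every measure on an ordinal below $\Theta$ is one.

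\section{Two questions}

Our proof that a cardinal $\kappa$ is not strongly compact uses the next Suslin cardinal above $\kappa$. It says nothing about smaller values of $\lambda$, and in $L(\bR)$ it says nothing about cardinals above $(\dto)^+$. We have not been able to answer the following.

\begin{question}
Assume $AD$. Is $\omega_{\omega\cdot2+1}$ $\omega_{\omega\cdot2+2}$-strongly compact?
\end{question}

\begin{question}
Assume $AD+V=L(\bR)$. Is there a cardinal $\kappa$ with $(\dto)^+<\kappa<\Theta$ that is $<\Theta$-strongly compact? Does covering hold at any cardinal in this interval?
\end{question}

\end{document}
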